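\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sn}[1]{\|#1\|_\bullet}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Every number from $1.404$ onwards is a Schur idempotent norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By deleting vertices from subdivided regular graphs of large girth, we show that every real number $y\ge1.404$ is the norm of an idempotent Schur multiplier on the bounded operators on $\ell^2$. The previous threshold, due to Levene, was $4^{1.85\cdot10^{10}}$. We also show that the set of these norms is closed and that its smallest limit point is $4/\pi\approx1.273$, so no threshold below $4/\pi$ is possible.
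\end{abstract}
\maketitle

\section{Introduction}

Let $B=[b_{ij}]$ be a matrix indexed by $I\times J$, where $I$ and $J$ are disjoint countable sets. Its \emph{Schur norm} $\sn B$ is the norm of the map $[x_{ij}]\mapsto[b_{ij}x_{ij}]$ on the bounded operators from $\ell^2_J$ to $\ell^2_I$. When bounded, this map is idempotent exactly when all entries of $B$ are $0$ or $1$. Such a matrix describes a bipartite graph $G$ on the \emph{rows} $I$ and the \emph{columns} $J$, with an edge $ij$ whenever $b_{ij}=1$, and we put $\sn G=\sn B$. All graphs below are bipartite and countable. The set of norms of Schur idempotents is
\[\N=\{\sn G:G\text{ is a graph with }\sn G<\infty\}.\]

The bottom of $\N$ is discrete. Livshits~\cite{Liv} found the gap $(1,2/\sqrt3)$, and Levene~\cite{L14} determined the seven smallest elements, the largest of which is about $1.231$. Davidson observed that $\N$ contains the supremum of each of its non-empty bounded subsets, see~\cite[Remark~5]{KatP}.

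Recently Levene~\cite[Theorem~1.1]{L26} proved that $[t,\infty)\subseteq\N$ for some $t$, and showed in~\cite[Section~6]{L26} that $t=4^{1.85\cdot10^{10}}$ will do. He asked whether one can take $t=2$, and whether $2$ is even a limit point of $\N$ from above~\cite[Questions~6.1 and~6.2]{L26}. Our main result answers all parts of these two questions affirmatively, with a threshold below $\sqrt2$.

\begin{theorem}\label{thm:main}
We have $[1.404,\infty)\subseteq\N$.
\end{theorem}

Our second result limits how far the threshold can be lowered. It also settles the first two parts of~\cite[Question~6.3]{L26}, which go back to~\cite[Section~4]{L14}.

\begin{theorem}\label{thm:closed}
The set $\N$ is closed, and its smallest limit point is $4/\pi$.
\end{theorem}

Thus there is a least number $t_*$ with $[t_*,\infty)\subseteq\N$, and
\[1.273<4/\pi\le t_*\le1.404.\]
We do not determine $t_*$ exactly.

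There is a parallel theory for spectral radii of graphs, whose limit points were found by Hoffman~\cite{Hoffman} and Shearer~\cite{Shearer}. Jiang and Polyanskii~\cite{JP} related those limit points to characterisations by finitely many forbidden subgraphs, and Proposition~\ref{prop:critical} below is a counterpart of this relation for Schur norms. Alon and Wei~\cite{AW} used graphs of large girth to fill an interval with limit points of second eigenvalues of regular graphs. For the Schur norm itself, it is known that forests have norm at most $2$, while $d$-regular graphs without $4$-cycles have norm of order $\sqrt d$, see~\cite{Tomon}. This contrast underlies our proof.

\subsection{The graphs}
For a graph $H$ and an odd positive integer $L$, let $H^{(L)}$ be the graph obtained by replacing each edge of $H$ with a path of length $L$. For $d\ge3$, let $T_{d,L}$ be the result of applying this operation to the infinite $d$-regular tree. We use the graphs $H^{(L)}$, where $H$ is finite, $d$-regular and of large girth, and $L$ is $1$ or $3$. Every idempotent that we construct is a disjoint union of induced subgraphs of these graphs.

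\subsection{Outline of the proof}
Theorem~\ref{thm:main} rests on three facts.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} A graph on $N$ vertices has a vertex whose deletion lowers the norm by at most $\sqrt{2/N}$.
\item\label{P2} An induced subgraph of $H^{(L)}$ with fewer vertices than the girth of $H$ has norm at most $\sn{T_{d,L}}$.
\item\label{P3} For suitable $d$ and $L$, the norm of $H^{(L)}$ exceeds $\sn{T_{d,L}}$ by an amount that stays bounded away from $0$ as the girth grows.
\end{enumerate}
Given $y$ between the two norms in~\ref{P3}, take a minimal induced subgraph of $H^{(L)}$ of norm greater than $y$. It is large by~\ref{P2}, so by~\ref{P1} one more deletion leaves a norm in the range $[y-o(1),y]$. Davidson's observation then puts $y$ in $\N$. With $L=1$ and $d\to\infty$, this already gives $[2,\infty)\subseteq\N$. Seven further pairs $(d,L)$ cover $[1.404,2]$.

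\subsection{Structure of the paper}
Section~\ref{sec:prelim} proves~\ref{P1} and draws its consequences. Section~\ref{sec:trees} bounds $\sn{T_{d,L}}$ from above, by adapting a construction of Haagerup, Steenstrup and Szwarc~\cite{HSS}. Section~\ref{sec:girth} bounds $\sn{H^{(L)}}$ from below. The two theorems are proved in Section~\ref{sec:proof}. In Section~\ref{sec:remarks}, we answer~\cite[Question~6.4]{L26} and state what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_1$ for the trace norm, and $I_n$ and $J_n$ for the identity and all-ones matrices of order $n$. Two vertices are \emph{twins} if they have the same neighbours. For a finite matrix $B$ indexed by $I\times J$ and a \emph{weight} $w\colon I\sqcup J\to[0,\infty)$, we follow~\cite{L26} in writing
\[\|B\|_w=\bigl\|[\sqrt{w_iw_j}\,b_{ij}]\bigr\|_1\qquad\text{and}\qquad w(S)=\sum_{v\in S}w_v.\]
The next lemma lists the standard facts that we need. For~(a), see~\cite[Proposition~3.2]{L14} and~\cite[Lemma~2.1]{L26}. Part~(b) is contained in~\cite[Lemma~2.3]{L26}, and (c) is the easy half of~\cite[Theorem~5.1]{Pisier}.

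\begin{lemma}\label{lem:known}
Let $G$ be a graph with matrix $B$, indexed by $I\times J$.
\begin{enumerate}
\item[(a)] The norm $\sn G$ is the supremum of the norms of the finite induced subgraphs of $G$, and also of the norms of its components. It is unchanged by exchanging rows with columns, or by deleting one of two twins.
\item[(b)] If $I$ and $J$ are finite and non-empty, then $\|B\|_w\le\sqrt{w(I)w(J)}\,\sn G$ for every weight $w$. Equality holds for some $w$ with $w(I)=w(J)=1$.
\item[(c)] If there are Hilbert space vectors $\xi_v$ for $v\in I\sqcup J$ with $b_{ij}=\ip{\xi_i}{\xi_j}$ for all $i\in I$ and $j\in J$, then $\sn G\le\sup_v\|\xi_v\|^2$.
\end{enumerate}
\end{lemma}

We now prove~\ref{P1}, by applying the splitting estimate of~\cite[Lemma~2.3(d)]{L26} at a vertex of least weight.

\begin{lemma}\label{lem:delete}
A finite graph $G$ with $N\ge1$ vertices has a vertex $v$ such that
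\[\sn{G-v}\ge\sn G-\sqrt{2/N}.\]
\end{lemma}

\begin{proof}
We may assume that $G$ has an edge. Let $B$ be its matrix, and choose $w$ with $w(I)=w(J)=1$ and $\|B\|_w=\sn G$. The weights sum to $2$, so some vertex $v$ has $w_v\le2/N$. Write $B=B'+B''$, where $B''$ agrees with $B$ in the row or column $v$ and vanishes elsewhere. Lemma~\ref{lem:known}(a) and~(b) give $\|B'\|_w\le\sn{G-v}$. The weighted version of $B''$ has at most one non-zero row or column, whose Euclidean length is at most $\sqrt{w_v}$. Hence $\|B''\|_w\le\sqrt{2/N}$, and the triangle inequality finishes the proof.
\end{proof}

\begin{definition}
Let $y\ge0$. A finite graph $G$ is \emph{$y$-critical} if $\sn G>y$ and $\sn{G-v}\le y$ for every vertex $v$.
\end{definition}

By Lemma~\ref{lem:known}(a), every graph of norm greater than $y$ has a $y$-critical induced subgraph.

\begin{proposition}\label{prop:critical}
Let $y\ge0$.
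\begin{enumerate}
\item[(a)] Suppose that $G_1,G_2,\dots$ are $y$-critical graphs whose numbers of vertices tend to infinity. Then $y$ is the norm of a disjoint union of induced subgraphs of the $G_k$. In particular, $y\in\N$.
\item[(b)] If there is no such sequence, then $\N\cap(y,y+\delta)=\emptyset$ for some $\delta>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $G_k$ have $N_k$ vertices. Lemma~\ref{lem:delete} and criticality give a vertex $v_k$ with
\[y-\sqrt{2/N_k}<\sn{G_k-v_k}\le y.\]
By Lemma~\ref{lem:known}(a), the disjoint union of the graphs $G_k-v_k$ has norm $y$.

(b) Up to isomorphism there are now only finitely many $y$-critical graphs, so for some $\delta>0$ they all have norm at least $y+\delta$. Any graph of norm greater than $y$ contains one of them as an induced subgraph, and so has norm at least $y+\delta$.
\end{proof}

\section{Subdivided trees}\label{sec:trees}

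Throughout this section, $d\ge3$ is an integer and $\eps=1/(d-1)$. We write $e_0,e_1,\dots$ for an orthonormal sequence, with $e_{-1}=0$. The symbol $[P]$ stands for $1$ if the statement $P$ is true and for $0$ otherwise.

\subsection{Admissible sequences}
\begin{definition}
A square-summable sequence $\zeta_0,\zeta_1,\dots$ in a real Hilbert space is \emph{$L$-admissible} if
\[\ip{\zeta_k}{\zeta_{k+1}}=\eps^{\lfloor k/L\rfloor}\quad\text{for all }k\ge0,\]
and $\ip{\zeta_j}{\zeta_k}=0$ whenever $|j-k|$ is odd and at least $3$.
\end{definition}

The next lemma turns such a sequence into a factorisation of the tree. For $L=1$, this is the construction of~\cite[Section~1]{HSS}, specialised to the adjacency matrix. It can be viewed as dual to the decomposition into tridiagonal matrices in~\cite[Section~3]{L26}.

\begin{lemma}\label{lem:tree}
If $L$ is odd and $(\zeta_k)$ is $L$-admissible, then
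\[\sn{T_{d,L}}\le(1-\eps)\max_{0\le\rho<L}\ \sum_{i\ge0}\|\zeta_{\rho+iL}\|^2.\]
\end{lemma}

\begin{proof}
Fix an end of the tree, and let $\phi(v)$ be the neighbour of $v$ in the direction of that end. Choose an integer-valued function $h$ on the vertices with $h(\phi(v))=h(v)-1$, normalised so that the vertices of degree $d$ are those with $h\equiv-1$. All congruences in this proof are modulo $L$. A vertex has $d-1$ preimages under $\phi$ if $h\equiv-1$ there, and one preimage otherwise. Consequently,
\begin{equation}\label{eq:inj}
\text{if }h(u)=h(u')\not\equiv0\text{ and }\phi(u)=\phi(u'),\text{ then }u=u'.
\end{equation}

Let $(\delta_x)$ be the standard basis of the $\ell^2$ space of the vertex set. For $h(x)\equiv0$, put
\[f_x=\delta_x-\eps\sum_{\phi(x')=\phi(x)}\delta_{x'}.\]
The sum has $1/\eps$ terms, so for $h(x)\equiv h(x')\equiv0$ we have
\begin{equation}\label{eq:f}
\ip{f_x}{f_{x'}}=[x=x']-\eps[\phi(x)=\phi(x')]=[x=x']-\eps[\phi^L(x)=\phi^L(x')],
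\end{equation}
where the second equality uses~\eqref{eq:inj}. In particular, $\|f_x\|^2=1-\eps$, and $f_x\perp f_{x'}$ if $h(x)\ne h(x')$. For each vertex $v$, define
\[\xi_v=\sum_{k\ge0,\ k\equiv h(v)}f_{\phi^k(v)}\otimes\zeta_k.\]
The summands are orthogonal, so $\|\xi_v\|^2$ is at most the bound in the statement.

Let one of $u$ and $v$ be a row and the other a column, labelled so that $h(v)>h(u)$. Then $h(v)-h(u)$ is odd. The summand of $\xi_u$ with index $j$ is orthogonal to the summand of $\xi_v$ with index $k$ unless $k-j=h(v)-h(u)$. So if $h(v)-h(u)\ge3$, then $\ip{\xi_u}{\xi_v}=0$ by admissibility, and $u$ and $v$ are not adjacent.

Suppose instead that $h(v)=h(u)+1$. Let $u'=\phi(v)$, let $0\le\rho<L$ with $\rho\equiv h(u)$, and put $\theta_i=[\phi^{\rho+iL}(u)=\phi^{\rho+iL}(u')]$. By~\eqref{eq:f},
\[\ip{\xi_u}{\xi_v}=\sum_{i\ge0}(\theta_i-\eps\theta_{i+1})\ip{\zeta_{\rho+iL}}{\zeta_{\rho+iL+1}}=\sum_{i\ge0}(\eps^i\theta_i-\eps^{i+1}\theta_{i+1})=\theta_0.\]
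By~\eqref{eq:inj}, we have $\theta_0=[u=u']$, which is $1$ exactly when $u$ and $v$ are adjacent. Now apply Lemma~\ref{lem:known}(c).
\end{proof}

\subsection{Bounds for the trees}
The first bound also follows from the exact formula of~\cite{HSS}.

\begin{proposition}\label{prop:T1}
We have $\sn{T_{d,1}}\le\frac2d\sqrt{(d-1)^2+1}<2$.
\end{proposition}

\begin{proof}
Let $a=(1+\eps^2)^{1/4}$. The vectors
\[\zeta_{2i}=a^{-1}\eps^i(e_i+e_{i-1})\qquad\text{and}\qquad\zeta_{2i+1}=a\eps^ie_i\]
form a $1$-admissible sequence with $\sum_k\|\zeta_k\|^2=2\sqrt{1+\eps^2}/(1-\eps^2)$. Lemma~\ref{lem:tree} gives the bound.
\end{proof}

For $L=3$, we build an admissible sequence from scaled copies of seven vectors in $\bR^3$.

\begin{proposition}\label{prop:T3}
Let $\alpha,\beta,\gamma>0$ and $r,s\in\bR$. Put $D=1/\beta+s^2/\gamma$ and
\begin{gather*}
\nu_0=\frac1\alpha+r^2D,\qquad\nu_1=\alpha,\qquad\nu_2=\frac1\alpha+(1-r)^2D,\qquad\nu_3=r^2\alpha+\beta,\\
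\nu_4=\eps^2\Bigl(\frac1\beta+\frac{(1-s)^2}\gamma\Bigr),\qquad\nu_5=s^2\beta+\gamma,\qquad\nu_6=\frac{\eps^2}\gamma.
\end{gather*}
Then $\sn{T_{d,3}}\le\frac{d-1}d\max\{S_0,S_1,S_2\}$, where
\[S_0=(1-\tfrac34\eps^2)\nu_0+\nu_3+\nu_6,\qquad S_1=\nu_1+\nu_4+\tfrac14\eps^2(\nu_0+\nu_5),\qquad S_2=\nu_2+\nu_5.\]
\end{proposition}

\begin{proof}
Take orthogonal vectors $g_1,g_2,g_3\in\bR^3$ with squared lengths $\alpha,\beta,\gamma$, and let
\[z_1=g_1,\qquad z_3=rg_1+g_2,\qquad z_5=sg_2+g_3.\]
The basis dual to $z_1,z_3,z_5$ is given by $z_5^*=g_3/\gamma$, $z_3^*=g_2/\beta-sz_5^*$ and $z_1^*=g_1/\alpha-rz_3^*$. Let
\[z_0=z_1^*,\qquad z_2=z_1^*+z_3^*,\qquad z_4=\eps(z_3^*+z_5^*),\qquad z_6=\eps z_5^*.\]
Then $\|z_k\|^2=\nu_k$ for $0\le k\le6$. Moreover, $\ip{z_k}{z_{k+1}}=\eps^{\lfloor k/3\rfloor}$ for $0\le k\le5$, and all other inner products between an even-indexed and an odd-indexed $z_k$ vanish.

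Write $z_{k,i}=\eps^iz_k\otimes e_i$, so that $z_{k,-1}=0$. Set $\zeta_0=z_{0,0}$, and for $i\ge0$ set
\begin{align*}
\zeta_{6i+1}&=z_{1,i}+\tfrac\eps2z_{5,i-1},&\zeta_{6i+2}&=z_{2,i},&\zeta_{6i+3}&=z_{3,i},\\
\zeta_{6i+4}&=z_{4,i}-\tfrac12z_{0,i+1},&\zeta_{6i+5}&=z_{5,i},&\zeta_{6i+6}&=z_{6,i}+\tfrac12z_{0,i+1}.
\end{align*}

We check that this sequence is $3$-admissible by pairing each odd-indexed term with the even-indexed ones. For $\zeta_1$, $\zeta_{6i+3}$ and $\zeta_{6i+5}$, the required values are immediate from those for the $z_k$. For $\zeta_{6i+1}$ with $i\ge1$, only $\zeta_{6i-2}$, $\zeta_{6i}$ and $\zeta_{6i+2}$ can contribute. Their inner products with $z_{1,i}$ are $\eps^{2i}(-\frac12,\frac12,1)$, and those with $\frac\eps2z_{5,i-1}$ are $\eps^{2i}(\frac12,\frac12,0)$. The totals are $\eps^{2i}(0,1,1)$, as required.

Whenever $\zeta_k$ is defined by two summands, they are orthogonal. Summing geometric series therefore gives
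\[\sum_{i\ge0}\|\zeta_{\rho+3i}\|^2=\frac{S_\rho}{1-\eps^2}\qquad\text{for }\rho=0,1,2.\]
Since $1/(1+\eps)=(d-1)/d$, the result follows from Lemma~\ref{lem:tree}.
\end{proof}

Table~\ref{tab:upper} applies Proposition~\ref{prop:T3} to five degrees. Each row can be checked by rational arithmetic.

\begin{table}[ht]
\centering
\small
\begin{tabular}{r|lllll|lll|c}
$d$&$\alpha$&$\beta$&$\gamma$&$r$&$s$&$S_0$&$S_1$&$S_2$&$\sn{T_{d,3}}<$\\\hline
5&1.497&0.727&0.358&0.277&0.063&1.7546&1.7540&1.7538&1.404\\
6&1.51&0.71&0.29&0.27&0.04&1.7004&1.7041&1.7069&1.423\\
8&1.52&0.69&0.21&0.27&0&1.6499&1.6518&1.6403&1.446\\
12&1.52&0.68&0.13&0.26&0&1.5990&1.5976&1.5932&1.466\\
48&1.52&0.67&0.03&0.25&0&1.5311&1.5359&1.5275&1.504
\end{tabular}
\medskip
\caption{Upper bounds. The five parameters are exact, and the values of $S_0$, $S_1$ and $S_2$ are rounded up.}
\label{tab:upper}
\end{table}

\section{Graphs of large girth}\label{sec:girth}

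For each $d\ge3$, fix a sequence $H_1,H_2,\dots$ of finite $d$-regular bipartite graphs whose girths tend to infinity. Such a sequence exists by~\cite{ES}, after passing to bipartite double covers. Let
\[\mu_{d,L}=\liminf_{k\to\infty}\sn{H_k^{(L)}}.\]

McKay's theorem~\cite{McKay} says that the empirical eigenvalue distributions of $d$-regular graphs with girth tending to infinity converge weakly to the measure with density
\[\frac{d\sqrt{4(d-1)-x^2}}{2\pi(d^2-x^2)}\qquad\text{on }|x|\le2\sqrt{d-1}.\]
The eigenvalues of $H_k$ lie in $[-d,d]$ and are the singular values of its matrix, taken with both signs. Hence the mean of these singular values tends to the first absolute moment $\kappa_d$ of this measure. As is well known (see~\cite[Section~5]{Nik}), this moment is elementary. The substitution $u^2=4(d-1)-x^2$ gives
\begin{equation}\label{eq:kappa}
\kappa_d=\frac d\pi\int_0^{2\sqrt{d-1}}\frac{u^2\,du}{u^2+(d-2)^2}=\frac d\pi\Bigl(2\sqrt{d-1}-(d-2)\arccos\frac{d-2}d\Bigr).
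\end{equation}
The denominator of the integrand is at most $d^2$, so $\kappa_d\ge8(d-1)^{3/2}/(3\pi d)$, and $\kappa_d\to\infty$ as $d\to\infty$.

\begin{proposition}\label{prop:lower}
Let $d\ge3$.
\begin{enumerate}
\item[(a)] We have $\mu_{d,1}\ge\kappa_d$.
\item[(b)] If $p>0$ and $R=\sqrt{1+pd}$, then
\[\mu_{d,3}\ge\frac1{p+d}\Bigl(d-2+2R+\frac{p\kappa_d}{R^2}-\frac{3p^2d}{4R^5}\Bigr).\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be one of the graphs $H_k$. Let it have row set $I$, column set $J$ and edge set $E$, with $|I|=|J|=n$, and let $\sigma_1,\dots,\sigma_n$ be the singular values of its matrix $B_H$.

(a) Lemma~\ref{lem:known}(b) with a constant weight gives $\sn H\ge\frac1n\sum_j\sigma_j$, and the right-hand side tends to $\kappa_d$.

(b) Let $X$ and $Y$ be the $I\times E$ and $J\times E$ incidence matrices of $H$, so that $XX^T=YY^T=dI_n$ and $XY^T=B_H$. Subdivision adds one row and one column for each edge of $H$. The matrix of $H^{(3)}$ is
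\begin{equation}\label{eq:matrix}
\begin{bmatrix}0&X\\Y^T&I_{nd}\end{bmatrix}.
\end{equation}
Give weight $p$ to the vertices of $H$ and weight $1$ to the new vertices. Then Lemma~\ref{lem:known}(b) yields
\begin{equation}\label{eq:W}
\sn{H^{(3)}}\ge\frac{\|W\|_1}{n(p+d)},\qquad\text{where}\quad W=\begin{bmatrix}0&\sqrt p\,X\\\sqrt p\,Y^T&I_{nd}\end{bmatrix}.
\end{equation}

We next split $W$ into blocks. Choose orthonormal bases $(u_j)$ of $\bR^I$ and $(v_j)$ of $\bR^J$ with $B_Hv_j=\sigma_ju_j$. Put $a_j=X^Tu_j/\sqrt d$ and $b_j=Y^Tv_j/\sqrt d$. Both families are orthonormal in $\bR^E$, and $\ip{a_j}{b_l}=[j=l]\,\sigma_j/d$. As $nd\ge2n$, there are mutually orthogonal planes $\Pi_j\subseteq\bR^E$ with $a_j,b_j\in\Pi_j$. The matrix $W$ maps $\bR v_j\oplus\Pi_j$ into $\bR u_j\oplus\Pi_j$ by
\[W_j=\begin{bmatrix}0&\sqrt{pd}\,a_j^T\\\sqrt{pd}\,b_j&I_2\end{bmatrix},\]
and it acts as the identity on the orthogonal complement of these planes in $\bR^E$. Hence
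\begin{equation}\label{eq:blocks}
\|W\|_1=n(d-2)+\sum_{j=1}^n\|W_j\|_1.
\end{equation}

Let $U$ be a reflection of $\Pi_j$ with $Ub_j=a_j$. Then $(1\oplus U)W_j$ is symmetric with trace $0$, so $\|W_j\|_1$ is at least twice its largest eigenvalue. Since $U^2=I_2$ and $\ip{Ua_j}{a_j}=\sigma_j/d$, its characteristic polynomial is
\[x(x^2-1)-pd(x+\sigma_j/d)=x^3-R^2x-p\sigma_j.\]
This is non-positive at $x=R$, so it has a root $R(1+\lambda)$ with $\lambda\ge0$. Writing $\tau=p\sigma_j/R^3$, we have $2\lambda+3\lambda^2+\lambda^3=\tau$. Thus $\tau^2\ge4\lambda^2+12\lambda^3$, which gives $3\lambda^2+\lambda^3\le\frac34\tau^2$ and so $2\lambda\ge\tau-\frac34\tau^2$. It follows that
\[\|W_j\|_1\ge2R(1+\lambda)\ge2R+\frac{p\sigma_j}{R^2}-\frac{3p^2\sigma_j^2}{4R^5}.\]
The mean of the $\sigma_j^2$ is $d$, and the mean of the $\sigma_j$ tends to $\kappa_d$. Substituting into~\eqref{eq:blocks} and~\eqref{eq:W} proves~(b).
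\end{proof}

Table~\ref{tab:lower} evaluates~\eqref{eq:kappa} and Proposition~\ref{prop:lower}(b) at the degrees of Table~\ref{tab:upper}.

\begin{table}[ht]
\centering
\small
\begin{tabular}{r|cc|c|c}
$d$&$p$&$R$&$\kappa_d>$&$\mu_{d,3}>$\\\hline
5&9/4&7/2&1.938&1.423\\
6&5/2&4&2.115&1.447\\
8&3&5&2.432&1.479\\
12&21/4&8&2.965&1.520\\
48&20&31&5.890&1.589
\end{tabular}
\medskip
\caption{Lower bounds.}
\label{tab:lower}
\end{table}

\section{Proof of the main theorems}\label{sec:proof}

The following proposition carries out the argument of the outline.

\begin{proposition}\label{prop:interval}
Let $d\ge3$ and let $L$ be odd. If $\sn{T_{d,L}}\le y<\mu_{d,L}$, then $y$ is the norm of a disjoint union of induced subgraphs of the graphs $H_k^{(L)}$. In particular, $y\in\N$.
\end{proposition}

\begin{proof}
For all large $k$, the graph $H_k^{(L)}$ has norm greater than $y$, so it has a $y$-critical induced subgraph $G_k$.

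The tree $T_{d,L}$ is the universal cover of each component of $H_k^{(L)}$. So every subtree of $H_k^{(L)}$ is isomorphic to a subtree of $T_{d,L}$, and a subtree of a tree is an induced subgraph. By Lemma~\ref{lem:known}(a), every induced forest in $H_k^{(L)}$ therefore has norm at most $\sn{T_{d,L}}\le y$.

Hence $G_k$ contains a cycle, and its number of vertices is at least the girth of $H_k$. Proposition~\ref{prop:critical}(a) now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:interval} with $L=3$, together with Tables~\ref{tab:upper} and~\ref{tab:lower}, shows that $\N$ contains the intervals
\begin{equation}\label{eq:five}
\begin{gathered}
{[1.404,1.423]},\qquad[1.423,1.447],\qquad[1.446,1.479],\\
[1.466,1.520],\qquad[1.504,1.589].
\end{gathered}
\end{equation}
Their union is $[1.404,1.589]$.

Now take $L=1$, and use Propositions~\ref{prop:T1} and~\ref{prop:lower}(a). For $d=4$, we have $\sn{T_{4,1}}\le\frac12\sqrt{10}<1.582$ and $\kappa_4=\frac{8\sqrt3}\pi-\frac83>1.743$. For $d=6$, we have $\sn{T_{6,1}}\le\frac13\sqrt{26}<1.7$ and $\kappa_6>2.115$. So $\N$ contains $[1.582,1.743]$ and $[1.7,2.115]$. Finally, $[2,\kappa_d)\subseteq\N$ for every $d$, and $\kappa_d\to\infty$. These intervals together cover $[1.404,\infty)$.
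\end{proof}

For Theorem~\ref{thm:closed}, we need a Ramsey-type result of Ding, Oporowski, Oxley and Vertigan~\cite{DOOV}, see also~\cite{BB}. It states that for every $n$ there is an integer $f(n)$ with the following property. Every finite $0$--$1$ matrix with at least $f(n)$ distinct columns has an $n\times n$ submatrix which, after its rows and columns are permuted, is $I_n$, $J_n-I_n$ or the upper triangular matrix of ones.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $y\ge0$ with $y\notin\N$. By Proposition~\ref{prop:critical}, the set $\N$ misses $(y,y+\delta)$ for some $\delta>0$. The supremum of $\N\cap[0,y]$ lies in $\N$, as we see by taking a disjoint union, so it is less than $y$. Thus $\N$ misses a neighbourhood of $y$, and $\N$ is closed.

By~\cite[Theorem~4.2]{L14}, the path on $2k$ vertices has norm $\frac2{k+1}\cot\frac\pi{2k+2}$. These numbers are less than $4/\pi$ and converge to it, so $4/\pi$ is a limit point of $\N$.

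Fix $y<4/\pi$. It remains to show that $\N\cap[0,y]$ is finite. By Lemma~\ref{lem:known}(a), each element of this set is a supremum of norms of finite connected twin-free graphs of norm at most $y$. So it is enough to bound the diameter and the maximum degree of such a graph $G$ in terms of $y$. Shortest paths are induced, so the formula for the norm of a path bounds the diameter.

Suppose that a vertex $v$ of $G$, say a row, has degree at least $f(n)$, where $n\ge2$. The columns adjacent to $v$ are distinct, so within these columns we find one of the three submatrices above. We estimate its norm in each case.

The norm of the triangular matrix tends to infinity with $n$ by~\cite{KP}. A constant weight gives $\sn{J_n-I_n}\ge2-2/n$. If the submatrix is $I_n$, then $v$ is not among its rows, and we may adjoin $v$ as a row of ones. Give weight $\frac12$ to $v$, weight $\frac1{2n}$ to the other $n$ rows and weight $\frac1n$ to the $n$ columns. The weighted matrix $W$ satisfies $W^TW=\frac1{2n}J_n+\frac1{2n^2}I_n$, so $\|W\|_1\ge(2-\frac1n)/\sqrt2$.

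Since $\sqrt2>4/\pi$, all three norms exceed $4/\pi$ for a suitable fixed $n$. For this $n$, every degree in $G$ is less than $f(n)$.
\end{proof}

\section{Remarks and open questions}\label{sec:remarks}

For the first corollary, we use the fact that $\sn B$ is also the factorisation norm $\gamma_2(B)$, see~\cite[Theorem~5.1]{Pisier}.

\begin{corollary}
The $\gamma_2$ norms of finite $0$--$1$ matrices are dense in $[1.404,\infty)$. For $y\ge1.404$, the finite $0$--$1$ matrices with $\gamma_2\le y$ cannot be characterised by finitely many forbidden submatrices.
\end{corollary}

\begin{proof}
Density follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:known}(a). By Theorem~\ref{thm:main} and Proposition~\ref{prop:critical}(b), there are arbitrarily large $y$-critical graphs. Each of them must appear in any list of forbidden submatrices.
\end{proof}

A \emph{blocky} matrix is the matrix of a disjoint union of complete bipartite graphs and isolated vertices. Let $\N_m$ consist of the norms of those Schur idempotents that are signed sums of $m$ blocky matrices. Levene showed that the least $m$ for which $\N_m$ has non-empty interior lies between $2$ and $5$, and asked for its value~\cite[Question~6.4]{L26}.

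\begin{corollary}
We have $[1.404,1.589]\subseteq\N_2$. Hence the least $m$ for which $\N_m$ has non-empty interior is $2$.
\end{corollary}

\begin{proof}
In~\eqref{eq:matrix}, the entries in $X$ and $Y^T$ form disjoint stars, and the remaining entries form a matching. So the matrix of $H^{(3)}$ is a sum of two blocky matrices. This property passes to induced subgraphs and disjoint unions. By Proposition~\ref{prop:interval}, the intervals~\eqref{eq:five} therefore lie in $\N_2$. On the other hand, $\N_1=\{0,1\}$.
\end{proof}

We have no reason to think that $1.404$ is optimal. It is where our intervals stop overlapping: for $d=4$ and $p=2$, the lower bound of Proposition~\ref{prop:lower}(b) is only about $1.39$. For spectral radii, the half-line of limit points begins at $\sqrt{2+\sqrt5}$~\cite{Hoffman,Shearer}, which is the spectral radius of the two-way infinite path with one pendant vertex attached. This suggests the following question.

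\begin{question}
What is $t_*$? Is it the Schur norm of the two-way infinite path with one pendant vertex attached?
\end{question}

The last part of~\cite[Question~6.3]{L26} asks for a limit point of $\N$ from above that is not a limit point from below, and it remains open. By Theorems~\ref{thm:main} and~\ref{thm:closed}, any such point lies in $(4/\pi,1.404]$.

\end{document}
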